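\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{eg}[lem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Uq}{U_q}
\newcommand{\Uc}{U_q'}
\newcommand{\Ul}{U_q(\mathfrak{l})}
\newcommand{\Up}{U_q(\mathfrak{p})}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
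\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\act}{\triangleleft}

\title[Cayley transforms for Hermitian quantum symmetric pairs]{Cayley transforms and finite dimensional representation theory\\ for Hermitian quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the quantum symmetric pair subalgebra $\Uc$ of any irreducible Hermitian symmetric pair $(\g,\kk)$ embeds into the Drinfeld--Jimbo quantum group of $\kk$.
In Part~1, we construct a quantum Cayley transform from the one-dimensional modules of $\Uc$.
In Part~2, we show that it conjugates $\Uc$ into a standard quantum parabolic subalgebra, and that the projection to the Levi factor is injective on the conjugate.
As applications, we realise all simple integrable $\Uc$-modules as restrictions of simple $\Uq(\kk)$-modules and deduce their absolute simplicity over $\Q(q)$. We also show that the two skew fields of fractions differ only by one central element and finitely many roots of Cartan elements.
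Finally, we compute the embedding in closed form in quasi-split type AIII.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\g$ be a complex simple Lie algebra and $\kk\subset\g$ the subalgebra fixed by an involution. The enveloping algebra of $\kk$ has two well-known quantisations. The first is the Drinfeld--Jimbo algebra $\Uq(\kk)$, whose modules are completely understood. The second is Letzter's coideal subalgebra $\Uc\subset\Uq(\g)$, see \cite{Let99}, \cite{Kol14}. It has too few grouplike elements to support the usual theory of weights, and its modules have so far been studied family by family.

Type AIII has received particular attention. Highest weight theories were developed in \cite{Wat21}, \cite{SW26} and \cite{Wan26}. In \cite{Wan26}, Wang also constructs the simple summands of the quantum exterior powers by means of webs, and points out that the highest weight approach does not yet describe the simple modules explicitly. Hoshino and Watanabe \cite{HW26} then classified the finite dimensional simple modules for all Satake diagrams of type AIII. For general Satake diagrams, Kolb and Meereboer \cite{KM26} match the simple integrable modules with the classical ones, assuming a conjecture on absolute simplicity.

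All these results say that $\Uc$ behaves like $\Uq(\kk)$. Direct comparisons of the two algebras are scarce. Over formal power series both are isomorphic to $U(\kk)[[h]]$, by a non-explicit isomorphism, see \cite{DCNTY}. For $\mathfrak{so}_3$ and $\mathfrak{so}_4$ there are homomorphisms into localised Drinfeld--Jimbo algebras \cite{HKP99}, \cite{HKP01}. In type AIII, the quantum Levi subalgebra appears in \cite{HW26} at a degenerate value of the parameters, while \cite{Wan26} remarks that the factorisation $U(\kk)=U(\gl_r)\otimes U(\gl_{n-r})$ has no quantum analogue.

In this paper we treat all pairs of \emph{Hermitian type}, that is, those for which $\kk$ is conjugate to a standard Levi subalgebra $\lv$. These are the types AIII/AIV, BDI with $\kk=\mathfrak{so}_n\times\mathfrak{so}_2$, CI, DIII, EIII and EVII. We show that $\Uc$ is a subalgebra of $\Ul$. No localisation and no completion is needed.

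We first describe the classical picture. Let $\mathsf J$ be the antidiagonal permutation matrix of size $r$. Then
\[
\begin{pmatrix}1&\mathsf J\\0&1\end{pmatrix}
\begin{pmatrix}0&\mathsf J\\ \mathsf J&0\end{pmatrix}
\begin{pmatrix}1&\mathsf J\\0&1\end{pmatrix}^{-1}
=\begin{pmatrix}1&0\\ \mathsf J&-1\end{pmatrix}.
\]
So a unipotent element conjugates the centraliser $\kk\subset\gl_{2r}$ of the middle matrix into the block lower triangular matrices. Passing to the diagonal blocks then identifies $\kk$ with $\gl_r\times\gl_r$. The unipotent element is one factor of the Cayley transform of \cite{KW65}. It exists in every Hermitian type, because $\kk$ fixes a point in the big cell of a partial flag variety.

Our first result quantises this. Let $o$ be the node of the Dynkin diagram omitted by $\lv$, let $\Up$ be generated by $\Ul$ and $F_o$, and grade $\Uq(\g)$ by the coefficient of $\alpha_o$. The following is proved in Theorems~\ref{conjugation}, \ref{embedding} and~\ref{all-parameters}.

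\begin{thmintro}[Cayley transform]\label{intro-cayley}
Let $\Uc$ be of Hermitian type, with arbitrary parameters. There is a series $\Psi=1+\Psi_1+\Psi_2+\cdots$, with $\Psi_k\in\Uq^+(\g)$ of degree $k$, such that the following hold:
\begin{enumerate}
\item $\Psi\,\Uc\,\Psi^{-1}\subset\Up$.
\item The composition with the projection $\Up\to\Ul$ is an injective algebra homomorphism $\mu\colon\Uc\to\Ul$.
\item The map $\mu$ sends each standard generator other than $B_o$ to its component of degree zero. It sends $B_o$ to its component of degree zero plus $[\Psi_1,F_o]$.
\end{enumerate}
\end{thmintro}

For the algebra $\Uc(\gl_{2r+2}^\theta)$ of \cite{Wan26}, the embedding into $\Uq(\gl_{r+1})\otimes\Uq(\gl_{r+1})$ fixes all generators except $B_0$, and
\[
\mu(B_0)=\frac{K_0-K_0^{-1}}{q-q^{-1}}+(q-q^{-1})\sum_{k=1}^r(-q)^{k-2}e_k^+e_k^-K_0 ,
\]
where $e_k^\pm$ are root vectors of the two factors, see Theorem~\ref{AIII}.

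The embedding turns every $\Ul$-module $E$ into a $\Uc$-module $\mu^*E$. We call a $\Uc$-module \emph{integrable} if it is a submodule of a finite dimensional $\Uq(\g)$-module. The next statement is Theorem~\ref{modules} together with Corollary~\ref{absolute}.

\begin{thmintro}[Simple modules]\label{intro-modules}
For the parameters fixed in Section~\ref{qsp}, the following hold:
\begin{enumerate}
\item The functor $\mu^*$ is an equivalence from finite dimensional $\Ul$-modules to integrable $\Uc$-modules.
\item It takes the branching rule and the tensor product rule for $\Ul\subset\Uq(\g)$ to those for $\Uc\subset\Uq(\g)$.
\item Simple integrable modules over $\Q(q)$ are absolutely simple.
\end{enumerate}
\end{thmintro}

Thus any explicit model of the simple $\Ul$-modules is also one of the simple integrable $\Uc$-modules. For these parameters, the last part is the Hermitian case of \cite[Conjecture F]{KM26}, which is verified there in types AI, AII, DII and quasi-split AIII/AIV. For arbitrary parameters we obtain filtrations in place of direct sums. Our last result, Theorem~\ref{birational}, says that the image of $\mu$ is large.

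\begin{thmintro}[Skew fields]\label{intro-skew}
There is a central element $h\in\Ul$ such that the skew field generated by $\mu(\Uc)$ and $h$ contains $F_j$ and $E_jK_j^{-1}$ for all $j\neq o$, and $K_i^2$ for all $i$.
\end{thmintro}

Several ingredients have predecessors. In rank one, twisted primitive elements were conjugated into the Cartan part by Rosengren \cite{Ros00}. One-dimensional modules of Hermitian type and their tensor products with $\Uq(\g)$-modules were studied by Meereboer \cite{Mee24}, \cite{Mee25}. Our Proposition~\ref{phi} is an instance of Kostant's branching law, for which see \cite{KM26}, and the $2\times2$ matrix in Lemma~\ref{bound} also underlies the eigenvectors of \cite{Wan26}. The map $\mu$ resembles the Miura map of a finite $W$-algebra \cite{Lyn79}. The new point is that the one-dimensional modules assemble to a classical point of the quantum flag variety, fixed by $\Uc$, whose isotropy representation is $\mu$.

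The method needs this fixed point, so it does not apply outside Hermitian type. We do not classify non-integrable simple modules.

\subsection*{Disclosure of AI use}
This article was written by an AI system.

\part{Quantum groups and quantum symmetric pairs}

\section{Preliminaries}

\subsection{Quantum groups}
Let $\K$ be the algebraic closure of $\C(q)$. Let $I$ be the set of nodes of $\g$ and let $Q\subset P$ be the root and weight lattices, with the invariant form for which short roots have squared length $2$. Fix $d\geq1$ with $d(P,P)\subset\Z$, and a root $q^{1/d}$.

The $\K$-algebra $\Uq=\Uq(\g)$ is generated by $E_i,F_i$ for $i\in I$ and $K_\lambda$ for $\lambda\in P$, with the usual relations \cite{Jan96}. We write $K_i=K_{\alpha_i}$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The comultiplication is
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta(K_\lambda)=K_\lambda\otimes K_\lambda .
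\]
We use Sweedler notation and denote the counit by $\varepsilon$. The adjoint action satisfies $\ad(E_i)x=E_ix-K_ixK_i^{-1}E_i$ and $\ad(F_i)x=[F_i,x]K_i$.

Finite dimensional modules over $\Uq$ and over its Levi subalgebras are always assumed to be of type~$1$ with weights in $P$. We write $V(\nu)$ for the simple $\Uq$-module of highest weight $\nu$. These modules are jointly faithful.

\subsection{Hermitian quantum symmetric pairs}\label{qsp}
Let $(X,\tau)$ be the Satake diagram of an irreducible Hermitian pair. Here $X\subset I$ is the set of black nodes. Put $\Theta=-w_X\tau$, where $w_X$ is the longest element for $X$. The following table, in Bourbaki's numbering, singles out a white node $o$, see \cite{Ara62}.
\[
\begin{array}{l|l|l|c|l}
\text{type}&\g&\kk&o&\text{tube type}\\ \hline
\text{AIII, AIV}&\mathfrak{sl}_{a+b},\ a\leq b&\mathfrak s(\gl_a\times\gl_b)&a&\text{if }a=b\\
\text{BDI}&\mathfrak{so}_{n+2},\ n\geq3&\mathfrak{so}_n\times\C&1&\text{yes}\\
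\text{CI}&\mathfrak{sp}_{2n}&\gl_n&n&\text{yes}\\
\text{DIII}&\mathfrak{so}_{2n}&\gl_n&n&\text{if }n\text{ is even}\\
\text{EIII}&\mathfrak e_6&\mathfrak{so}_{10}\times\C&1&\text{no}\\
\text{EVII}&\mathfrak e_7&\mathfrak e_6\times\C&7&\text{yes}
\end{array}
\]
The subalgebra $\kk$ is conjugate, by an inner automorphism, to the standard Levi subalgebra $\lv$ with nodes $I\setminus\{o\}$. In tube type, $\tau(o)=o$ and $o$ has no black neighbour. Otherwise $\tau(o)\neq o$ and $(\alpha_o,\Theta\alpha_o)\neq0$. We write $\omega$ for the fundamental weight of $o$, and $[m]$ for the quantum integer in base $q_o$.

Let $U_X$ be generated by $E_j,F_j,K_j^{\pm1}$ for $j\in X$. Let $U_\Theta^0$ be spanned by the $K_\beta$ with $\beta\in P^\Theta$. The lattice $P^\Theta$ contains all $\alpha_j$ with $j\in X$ and all $\alpha_i-\alpha_{\tau(i)}$. Using Lusztig's automorphisms $T_i=T''_{i,1}$, put
\[
\tilde E_i=T_{w_X}(E_{\tau(i)})K_i^{-1},\qquad B_i=F_i+\varsigma_i\tilde E_i\quad(i\notin X),\qquad B_j=F_j\quad(j\in X).
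\]
The algebra $\Uc$ is generated by $U_X$, $U^0_\Theta$ and the $B_i$. It satisfies $\Delta(\Uc)\subset\Uc\otimes\Uq$.

Except in Section~\ref{parameters}, we fix parameters $\varsigma_i\in\Q(q)^\times$ which are regular and nonzero at $q=1$. We require $\varsigma_i=\varsigma_{\tau(i)}$ whenever $(\alpha_i,\Theta\alpha_i)=0$, and $\varsigma_o=q_o^{-1}$ in tube type. We also require the following:
\begin{enumerate}
\item[(P1)] Every finite dimensional $\Uq$-module is semisimple over $\Uc$.
\item[(P2)] At $q=1$, the elements $E_j$ for $j\in X$, $B_i$ for $i\in I$, and $(K_\beta-1)/(q-1)$ for $\beta\in Q^\Theta$ specialise to generators of the fixed subalgebra $\kk$ of an involution with diagram $(X,\tau)$.
\end{enumerate}
The parameters of Bao and Wang have these properties. For (P1) see \cite[Prop.~4.6]{BW18} and \cite[Props.~3.5 and 3.9]{KM26}, and for (P2) see \cite[\S\S2.1 and 2.4]{Wat21}.

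We use three further known facts. Let $U_X^+$ be generated by the $E_j$ with $j\in X$.
\begin{enumerate}
\item[(F1)] For $i\notin X$, the module $\ad(U_X)E_i$ is simple, with lowest weight vector $E_i$ and highest weight vector $T_{w_X}(E_i)$, see \cite[\S\S3--5]{Kol14}. Consequently,
\[
\Delta(B_i)\equiv B_i\otimes K_i^{-1}+1\otimes F_i+\varsigma_iK_{w_X\alpha_{\tau(i)}-\alpha_i}\otimes\tilde E_i
\]
modulo $(U_X^+\cap\ker\varepsilon)U^0_\Theta\otimes\Uq$.
\item[(F2)] Let $\mathcal J$ be a set of words in $I$ such that the monomials $F_{\mathbf i}$, $\mathbf i\in\mathcal J$, form a basis of $\Uq^-$. Then the monomials $B_{\mathbf i}$, $\mathbf i\in\mathcal J$, span $\Uc$ as a right $U_X^+U_\Theta^0$-module \cite[Prop.~6.2]{Kol14}.
\item[(F3)] For each $m\in\Z$ there is a character $\chi_m$ of $\Uc$ which agrees with $\varepsilon$ on $U_X$ and satisfies
\[
\chi_m(K_\beta)=q^{m(\omega,\beta)},\qquad
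\chi_m(B_i)=\begin{cases}[m]&\text{if $i=o$ and the pair is of tube type,}\\0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
Fact (F3) comes from the presentation of $\Uc$ in \cite[\S7]{Kol14}. In tube type, $(\omega,P^\Theta)=0$, and the relations do not change when a multiple of $K_o^{-1}$ is added to $B_o$. In the other types, they do not change when $(\varsigma_o,\varsigma_{\tau(o)})$ is replaced by $(t\varsigma_o,t^{-1}\varsigma_{\tau(o)})$ and the torus $U_\Theta^0$ is rescaled accordingly. These isomorphisms are written out in \cite[\S2.5]{Wat21}, and $\chi_m$ is the counit of the target. Enlarging $Q^\Theta$ to $P^\Theta$ does not affect this. Note that $\chi_0=\varepsilon$ on $\Uc$.

\subsection{The parabolic subalgebra}\label{parabolic}
Grade $\Uq$ by $\deg E_o=1$ and $\deg F_o=-1$, with all other generators in degree zero. Let $\Ul$ be generated by all $K_\lambda$ and by $E_j,F_j$ for $j\neq o$. Let $\Up$ be generated by $\Ul$ and $F_o$. Taking the component of degree zero gives Hopf algebra projections $\Up\to\Ul$ and $\Uq^{\geq0}\to\Ul^{\geq0}$. We denote both by $\pi$.

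The quantum nilradical is
\[
N=\{x\in\Uq^{\geq0}\mid(\id\otimes\pi)\Delta(x)=x\otimes1\}=\bigoplus_{k\geq0}N_k .
\]
By \cite{Rad85} and the PBW theorem, $N$ is a subalgebra of $\Uq^+$ with $\Delta(N)\subset\Uq^{\geq0}\otimes N$. Each $N_k$ is finite dimensional, $N_0=\K$, and $N_1=\ad(\Ul^+)E_o$. Multiplication gives bijections
\[
\Ul^+\otimes N\cong\Uq^+,\qquad \Up\otimes N\cong\Uq .
\]
We form the completions
\[
\widehat N=\prod_{k\geq0}N_k\ \subset\ \widehat U=\prod_{k\geq0}\Up N_k .
\]
An element of degree $k$ lies in $\bigoplus_{j\geq k}\Up N_j$. Hence $\widehat U$ is a $(\Up,\Uq)$-bimodule. Its elements act on finite dimensional $\Uq$-modules, compatibly with the bimodule structure.

For $x\in\Uq^+$ of weight $\gamma$, define $\partial(x)$ and $\partial'(x)$ by the terms $\partial(x)K_o\otimes E_o$ and $E_oK_{\gamma-\alpha_o}\otimes\partial'(x)$ of $\Delta(x)$. By \cite[Prop.~3.1.6]{Lus93},
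\begin{equation}\label{skew}
[x,F_o]=\frac{\partial(x)K_o-K_o^{-1}\partial'(x)}{q_o-q_o^{-1}}.
\end{equation}
If $x\in N_1$, then $\partial'(x)\in N_0$ is the coefficient of $E_o$ in $x$.

\section{One-dimensional quotients}
Put $V=V(\omega)$. Let $v\in V$ be a highest weight vector, and let $v^*$ be the functional which takes the coefficient of $v$.

For a $\Uq$-module $M$, we identify the $\Uc$-module $\chi_m\otimes M$ with $M$ as a vector space. By (F1), the algebra $U_X$ acts as before, $K_\beta$ acts by $q^{m(\omega,\beta)}K_\beta$, and $B_i$, for $i\notin X$, acts by
\begin{equation}\label{shift}
F_i+\chi_m(B_i)K_i^{-1}+\varsigma_i\,\chi_m(K_{w_X\alpha_{\tau(i)}-\alpha_i})\tilde E_i .
\end{equation}

\begin{lem}\label{cyclic}
Let $M$ be a highest weight module with highest weight vector $w$. Then $w$ generates $\chi_m\otimes M$. If $M$ is a Verma module, the vectors $B_{\mathbf i}w$ with $\mathbf i\in\mathcal J$ form a basis.
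\end{lem}
\begin{proof}
Only the first term of \eqref{shift} lowers weights. So $B_{\mathbf i}w$ equals $F_{\mathbf i}w$ up to vectors $F_{\mathbf j}w$ with shorter words $\mathbf j$.
\end{proof}

\begin{prop}\label{phi}
For each $m\geq0$ there is a unique $\Uc$-module map $\varphi_m\colon\chi_m\otimes V\to\chi_{m+1}$ with $\varphi_m(v)=1$.
\end{prop}
\begin{proof}
Uniqueness follows from Lemma~\ref{cyclic}. Let $M$ be the Verma module of highest weight $\omega$, with generator $w$. In $\chi_m\otimes M$, the algebra $U_X^+U_\Theta^0$ acts on $w$ through $\chi_{m+1}$. We obtain a map
\[
\Uc\otimes_{U_X^+U^0_\Theta}\chi_{m+1}\longrightarrow\chi_m\otimes M .
\]
By (F2) and Lemma~\ref{cyclic} it sends a spanning set to a basis, so it is bijective. Hence there is a $\Uc$-module map $\varphi\colon\chi_m\otimes M\to\chi_{m+1}$ with $\varphi(w)=1$.

The kernel of $M\to V$ is the sum of the highest weight modules generated by $F_iw$, for $i\neq o$, and by $F_o^2w$. By Lemma~\ref{cyclic}, it suffices to show that $\varphi$ kills these vectors. For $i\neq o$ we have $F_iw=B_iw$ and $\chi_{m+1}(B_i)=0$. Outside tube type, $\tilde E_o$ kills both $w$ and $F_ow$, because its weight involves $\alpha_{\tau(o)}$. So $F_o^2w=B_o^2w$, and $\chi_{m+1}(B_o)=0$.

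In tube type, \eqref{shift} gives
\begin{equation}\label{two-by-two}
B_ow=q_o^{-1}[m]\,w+F_ow,\qquad B_oF_ow=w+q_o[m]\,F_ow+F_o^2w .
\end{equation}
Since $[2][m]=[m+1]+[m-1]$ and $[m]^2-1=[m+1][m-1]$, we get
\[
F_o^2w=(B_o-[m+1])(B_o-[m-1])w .
\]
This vector is killed by $\varphi$, as $\chi_{m+1}(B_o)=[m+1]$.
\end{proof}

\begin{lem}\label{bound}
Let $m\geq0$. If the $\Uc$-module $V(\nu)$ has $\chi_m$ as a quotient, then $\langle\nu,\alpha_o^\vee\rangle\geq m$.
\end{lem}
\begin{proof}
By Lemma~\ref{cyclic}, the quotient map is nonzero on a highest weight vector $v_\nu$. Outside tube type, comparing the eigenvalues of $K_oK_{\tau(o)}^{-1}$ gives $\langle\nu,\alpha_o^\vee\rangle-\langle\nu,\alpha_{\tau(o)}^\vee\rangle=m$, which suffices.

In tube type, put $n=\langle\nu,\alpha_o^\vee\rangle$. Then $[m]$ is an eigenvalue of $B_o$ on the $\Uq(\mathfrak{sl}_2)$-module generated by $v_\nu$ at the node $o$. This module embeds in the $n$-th tensor power of the two-dimensional module. We have $\Delta(B_o)=B_o\otimes K_o^{-1}+1\otimes B_o$. As in \eqref{two-by-two}, on the tensor product of an eigenvector of eigenvalue $[k]$ with the two-dimensional module, $B_o$ has the matrix
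\[
\begin{pmatrix}q_o^{-1}[k]&1\\1&q_o[k]\end{pmatrix},
\]
with the distinct eigenvalues $[k\pm1]$. By induction, $[m]=[k]$ for some $|k|\leq n$. Hence $m\leq n$.
\end{proof}

Define the functional
\[
\Phi_m=\varphi_0\otimes\varphi_1\otimes\cdots\otimes\varphi_{m-1}\colon V^{\otimes m}\to\K .
\]
It is the composition of the $\Uc$-module maps $\chi_k\otimes V^{\otimes(m-k)}\to\chi_{k+1}\otimes V^{\otimes(m-k-1)}$. Therefore
\begin{equation}\label{eigen}
\Phi_m(ux)=\chi_m(u)\Phi_m(x)\qquad(u\in\Uc,\ x\in V^{\otimes m}).
\end{equation}
The following observation is the key to the construction.

\begin{prop}\label{cartan}
The functional $\Phi_m$ vanishes on every summand $V(\nu)\subset V^{\otimes m}$ with $\nu\neq m\omega$.
\end{prop}
\begin{proof}
Suppose that $\Phi_m$ is nonzero on $V(\nu)$. Then $\gamma=m\omega-\nu$ is a nonnegative combination of simple roots. By Lemma~\ref{bound} and the dominance of $\nu$, we have $\langle\gamma,\alpha_i^\vee\rangle\leq0$ for all $i$. Hence $(\gamma,\gamma)\leq0$, and so $\gamma=0$.
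\end{proof}

\section{A fixed point on the quantum flag variety}

\subsection{The Cayley element}
For $x\in V^{\otimes m}$, let $c_x\in\Uq^*$ be the matrix coefficient $c_x(y)=(v^*)^{\otimes m}(yx)$. It extends to $\widehat U$. For the convolution product we have $c_xc_{x'}=c_{x\otimes x'}$.

Let $\zeta_m$ be the character of $\Up$ which sends $K_\lambda$ to $q^{m(\omega,\lambda)}$ and kills all $F_i$ and all $E_j$ with $j\neq o$. Then
\begin{equation}\label{equivariance}
c_x(py)=\zeta_m(p)c_x(y)\qquad(p\in\Up,\ y\in\Uq).
\end{equation}

\begin{lem}\label{separate}
If $k\leq m$, the functionals $c_x$ with $x\in V^{\otimes m}$ separate the points of $N_0\oplus\dots\oplus N_k$.
\end{lem}
\begin{proof}
The vector $(v^*)^{\otimes m}$ generates the simple right module $V(m\omega)^*$. Its annihilator in $\Uq^+$ is $\sum_{j\neq o}E_j\Uq^++E_o^{m+1}\Uq^+$. This space is graded, and the last summand has no elements of degree at most $m$. The sum of the others meets $N$ trivially, because $\Uq^+\cong\Ul^+\otimes N$.
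\end{proof}

\begin{prop}\label{psi}
There is a unique $\Psi=\sum_k\Psi_k\in\widehat N$ such that $c_x(\Psi)=\Phi_m(x)$ for all $m\geq0$ and $x\in V^{\otimes m}$. It satisfies $\Psi_0=1$.
\end{prop}
\begin{proof}
By Proposition~\ref{cartan}, $\Phi_m$ lies in $(v^*)^{\otimes m}\Uq$. By \eqref{equivariance}, this space equals $(v^*)^{\otimes m}N$. So for each $m$ there is $\Psi^{(m)}\in N$ with $c_x(\Psi^{(m)})=\Phi_m(x)$ for all $x\in V^{\otimes m}$. By Lemma~\ref{separate}, its components of degree at most $m$ are unique.

For $n\in N$ we have $n(x\otimes v)=nx\otimes v$, and hence $c_{x\otimes v}(n)=c_x(n)$. Moreover $\Phi_{m+1}(x\otimes v)=\Phi_m(x)$. Thus $\Psi^{(m+1)}$ is also a solution for $m$. So each component of $\Psi^{(m)}$ stabilises as $m$ grows, and the limit $\Psi$ is a solution for every $m$. Taking $x=v$ gives $\Psi_0=1$.
\end{proof}

We call $\Psi$ the \emph{Cayley element}. It acts unipotently on every finite dimensional $\Uq$-module.

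\subsection{Functions on the big cell}
Let $\mathcal A$ be the space of all $a\in\Uq^*$ such that $a(py)=\varepsilon(p)a(y)$ for $p\in\Up$ and $y\in\Uq$, and such that $a(N_k)=0$ for large $k$. Restriction identifies $\mathcal A$ with the graded dual of $N$. It is the quantised coordinate ring of the big cell. It is a left $\Uq$-module via $(u\cdot a)(y)=a(yu)$.

For $a\in\Uq^*$ and $y\in\Uq$, put $y\act a=\sum a(y_{(1)})y_{(2)}$. Then $(y\act a)\act b=y\act(ab)$, and $N\act a\subset N$. For $a\in\mathcal A$ we have
\begin{equation}\label{rules}
(py)\act a=p\,(y\act a),\qquad (yu)\act a=\sum\bigl(y\act(u_{(1)}\cdot a)\bigr)u_{(2)}\qquad(p\in\Up,\ u\in\Uq).
\end{equation}
The operator $\act\,a$ lowers the degree on $N$ by a bounded amount. So it extends to $\widehat U$, and \eqref{rules} holds for $y\in\widehat U$.

The next result says that evaluation at $\Psi$ is a point of the big cell, and that $\Uc$ fixes this point.

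\begin{thm}[Fixed point]\label{point}
For all $a\in\mathcal A$ the following hold:
\begin{enumerate}
\item $\Psi\act a=a(\Psi)\Psi$.
\item $(u\cdot a)(\Psi)=\varepsilon(u)a(\Psi)$ for all $u\in\Uc$.
\end{enumerate}
\end{thm}
\begin{proof}
We start with the first statement. Since the $c_x$ vanish on $N_k$ unless $V^{\otimes m}$ has a weight of depth $k$, Lemma~\ref{separate} provides $m$ and $x\in V^{\otimes m}$ with $a|_N=c_x|_N$. Put $c=c_{v^{\otimes m}}$. This functional agrees with $\varepsilon$ on $\Uq^+$. For $p\in\Up$ and $n\in N$ we get
\[
(ac)(pn)=\zeta_m(p)\sum a(n_{(1)})c(n_{(2)})=\zeta_m(p)a(n)=c_x(pn),
\]
so $c_x=ac$. Now let $x'\in V^{\otimes m'}$. The functional $\Phi_{m+m'}$ is a pure tensor whose factors take the value $1$ on $v$. Hence
\[
c_{x'}(\Psi\act c_x)=\Phi_{m+m'}(x\otimes x')=\Phi_m(x)\,\Phi_{m+m'}(v^{\otimes m}\otimes x')=a(\Psi)\,c_{x'}(\Psi\act c).
\]
By Lemma~\ref{separate}, this gives $(\Psi\act a)\act c=a(\Psi)\,\Psi\act c$. The operator $\act\,c$ multiplies a vector of weight $\gamma$ in $N$ by $q^{m(\omega,\gamma)}$. It is therefore invertible on $\widehat N$, and the first statement follows.

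For the second statement, define $\hat\zeta_m\colon\widehat U\to\widehat N$ by $pn\mapsto\zeta_m(p)n$. Let $x\in V^{\otimes m}$. By \eqref{equivariance} and \eqref{eigen},
\[
c_x\bigl(\hat\zeta_m(\Psi u)\bigr)=c_x(\Psi u)=c_{ux}(\Psi)=\chi_m(u)\,c_x(\Psi).
\]
We apply this to weight vectors $x$ and use Lemma~\ref{separate}. It follows that $\hat\zeta_m(\Psi u)$ and $\chi_m(u)\Psi$ have the same component in $N_k$ whenever $m\geq k$. For fixed $u$ and $k$, both components are Laurent polynomials in $q^{m/d}$. They therefore also agree at $m=0$. Thus $\hat\zeta_0(\Psi u)=\varepsilon(u)\Psi$, and applying $a$ gives $a(\Psi u)=\varepsilon(u)a(\Psi)$.
\end{proof}

\begin{lem}\label{eigenspace}
Let $y\in\widehat U$ satisfy $y\act a=a(\Psi)y$ for all $a\in\mathcal A$. Then $y=y_0\Psi$, where $y_0\in\Up$ is the component of $y$ in $\Up N_0$.
\end{lem}
\begin{proof}
Identify $\Up N_k$ with $\Up\otimes N_k$. By \eqref{rules}, the component of $y\act a$ in $\Up N_0$ is $(\id\otimes a)(y)$. So $(\id\otimes a)(y)=a(\Psi)y_0$ for every $a$ in the graded dual of $N$.
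\end{proof}

\part{The embedding}

\section{Conjugation into the parabolic subalgebra}

\subsection{The main theorem}
\begin{thm}[Cayley transform]\label{conjugation}
There is a unique algebra homomorphism $\tmu\colon\Uc\to\Up$ such that
\[
\Psi u=\tmu(u)\Psi\qquad\text{in $\widehat U$, for all }u\in\Uc .
\]
In particular, $\Psi u\Psi^{-1}=\tmu(u)$ on every finite dimensional $\Uq$-module.
\end{thm}
\begin{proof}
Let $u\in\Uc$ and $a\in\mathcal A$. Since $\Uc$ is a right coideal, we may take $u_{(1)}\in\Uc$. Then \eqref{rules} and both parts of Theorem~\ref{point} give
\[
(\Psi u)\act a=\sum(u_{(1)}\cdot a)(\Psi)\,\Psi u_{(2)}=\sum\varepsilon(u_{(1)})a(\Psi)\,\Psi u_{(2)}=a(\Psi)\,\Psi u .
\]
By Lemma~\ref{eigenspace}, $\Psi u=\tmu(u)\Psi$, where $\tmu(u)$ is the component of $\Psi u$ in $\Up N_0$. This element is unique because $\Psi_0=1$. Finally, $\Psi uu'=\tmu(u)\Psi u'=\tmu(u)\tmu(u')\Psi$, so $\tmu$ is multiplicative.
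\end{proof}

\begin{definition}
We put $\mu=\pi\circ\tmu\colon\Uc\to\Ul$.
\end{definition}

\begin{thm}[Embedding theorem]\label{embedding}
The following hold:
\begin{enumerate}
\item The algebra homomorphism $\mu$ is injective.
\item The maps $\tmu$ and $\mu$ fix $U_X$ and $U_\Theta^0$ pointwise, and they fix $B_i$ for $i\notin\{o,\tau(o)\}$.
\item In tube type,
\[
\mu(B_o)=[\Psi_1,F_o]=\frac{\partial(\Psi_1)K_o-K_o^{-1}}{q_o-q_o^{-1}} .
\]
\item In the other types, $\tmu(B_{\tau(o)})=\mu(B_{\tau(o)})=F_{\tau(o)}$ and
\[
\mu(B_o)=\varsigma_o\tilde E_o+[\Psi_1,F_o]=\varsigma_o\tilde E_o+\frac{\partial(\Psi_1)K_o}{q_o-q_o^{-1}} .
\]
\end{enumerate}
\end{thm}
\begin{proof}
The map $\tmu$ sends the ideal $\ker\mu$ to sums of elements of negative degree. By Theorem~\ref{conjugation}, this ideal acts nilpotently on each finite dimensional $\Uq$-module. By (P1) it then acts as zero. These modules are jointly faithful, so $\ker\mu=0$.

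Recall that $\tmu(u)$ is the component of $\Psi u$ in $\Up N_0$, and that elements of positive degree have no such component. Each generator of $\Uc$ is a sum of an element of $\Ul$, an element of degree $1$ and, for $B_o$ only, the element $F_o$. The first kind of summand contributes itself and the second contributes zero. Since $\Psi_1F_o=F_o\Psi_1+[\Psi_1,F_o]$ with $[\Psi_1,F_o]\in\Ul$, the summand $F_o$ contributes $F_o+[\Psi_1,F_o]$.

It remains to use \eqref{skew}. The coefficient of $E_o$ in $\Psi_1$ is
\[
v^*(\Psi F_ov)=\varphi_0(F_ov)=\varphi_0(B_ov)=\chi_1(B_o).
\]
This equals $1$ in tube type and $0$ otherwise.
\end{proof}

\begin{remark}\label{linear}
Only $\Psi_1$ enters the formulas for $\mu$. It is determined by the finite linear system $v^*(\Psi_1x)=\varphi_0(x)$, for $x\in V$ of depth one with respect to $\alpha_o$. Comparing terms of degree one in Theorem~\ref{conjugation} shows that $\Psi_1$ commutes with all generators in part (2) of Theorem~\ref{embedding}. Outside tube type it also shows that $[F_{\tau(o)},\Psi_1]=\varsigma_{\tau(o)}\tilde E_{\tau(o)}$.
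\end{remark}

\begin{eg}
For $\g=\mathfrak{sl}_2$ we have $\Psi=\sum_kq^{k(k-1)/2}E^k/[k]!$ and
\[
\Psi\,(F+q^{-1}EK^{-1})\,\Psi^{-1}=F+\frac{K-K^{-1}}{q-q^{-1}} .
\]
\end{eg}

\subsection{Tensor products}
Put $J=(\pi\otimes\id)\Delta(\Psi)$. Let $M$ be a finite dimensional $\Uq$-module. Letting the second factor act on $M$ turns $J$ into a unipotent element of $\Ul\otimes\End(M)$.

\begin{prop}\label{twist}
For all $u\in\Uc$ we have
\[
\Delta(\tmu(u))\,J=J\,(\tmu\otimes\id)\Delta(u)\qquad\text{in }\Up\otimes\End(M).
\]
\end{prop}
\begin{proof}
Let $f$ be a matrix coefficient of $M$ and put $y=(\id\otimes f)\Delta(\Psi)\in\widehat U$. By coassociativity and Theorem~\ref{point},
\[
y\act a=(\id\otimes f)\Delta(\Psi\act a)=a(\Psi)y\qquad(a\in\mathcal A).
\]
Lemma~\ref{eigenspace} gives $y=(\id\otimes f)(J)\,\Psi$. So $\Psi$ acts as $J(\Psi\otimes1)$ on $M'\otimes M$, for every finite dimensional $\Uq$-module $M'$. We apply Theorem~\ref{conjugation} to $M'\otimes M$ and then to $M'$, and obtain
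\[
\Delta(\tmu(u))\,J(\Psi\otimes1)=J(\Psi\otimes1)\Delta(u)=J\,(\tmu\otimes\id)\Delta(u)\,(\Psi\otimes1).
\]
Now cancel $\Psi\otimes1$ and use that the modules $M'$ are jointly faithful.
\end{proof}

Write $M=\bigoplus_jM_j$, where $M_j$ is the sum of the weight spaces whose weight has $\alpha_o$-coefficient $j\in\Q$. Each $M_j$ is a $\Ul$-module, and $\bigoplus_{i\leq j}M_i$ is a $\Up$-submodule.

\begin{cor}\label{filtration}
Let $E$ be any $\Ul$-module. Then the $\Uc$-module $\mu^*E\otimes M$ has a filtration with layers $\mu^*(E\otimes M_j)$. In particular, $M$ has a filtration with layers $\mu^*M_j$.
\end{cor}
\begin{proof}
Regard $E$ as a $\Up$-module via $\pi$. By Proposition~\ref{twist}, $J$ is an isomorphism $\mu^*E\otimes M\to\tmu^*(E\otimes M)$. For the last claim take $E$ trivial. Then $\mu^*E$ is the trivial module, since Theorem~\ref{point} gives $\varepsilon(\tmu(u))=\varepsilon(u)$.
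\end{proof}

\subsection{Arbitrary parameters}\label{parameters}
Let $t\in\K^\times$. Choose a character $\zeta$ of $\Up$ which kills all $F_i$ and all $E_j$ with $j\neq o$, and which satisfies $\zeta(K_o)=t$ and $\zeta(K_j)=1$ for $j\neq o$. Define
\[
\rho_t=(\zeta\mu\otimes\id)\Delta\colon\Uc\to\Uq,\qquad U'_{q,t}=\rho_t(\Uc).
\]
By (F1) and Theorem~\ref{embedding}, $U'_{q,t}$ is again a quantum symmetric pair subalgebra. In tube type it arises by adding $\frac{t-t^{-1}}{q_o-q_o^{-1}}K_o^{-1}$ to $B_o$. In the other types it arises by replacing $(\varsigma_o,\varsigma_{\tau(o)})$ with $(t^{-1}\varsigma_o,t\varsigma_{\tau(o)})$.

These are the only parameters that cannot be changed by the Hopf automorphisms $E_i\mapsto x_iE_i$, $F_i\mapsto x_i^{-1}F_i$, see \cite[\S9]{Kol14}. Such automorphisms preserve $N$, $\Up$ and $\Ul$. So the following theorem covers all parameters.

\begin{thm}\label{all-parameters}
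Let $\sigma_t=(\zeta\otimes\id)\Delta$, an automorphism of $\Up$ which preserves $\Ul$. Put $\Psi(t)=\sum_kt^k\Psi_k$. The following hold:
\begin{enumerate}
\item $\Psi(t)\rho_t(u)=\sigma_t(\tmu(u))\Psi(t)$ for all $u\in\Uc$.
\item The map $\rho_t$ is injective, and $\mu_t=\sigma_t\mu\rho_t^{-1}$ embeds $U'_{q,t}$ into $\Ul$.
\item Every finite dimensional $\Uq$-module $M$ has a $U'_{q,t}$-filtration with layers $\mu_t^*M_j$.
\end{enumerate}
\end{thm}
\begin{proof}
We have $(\zeta\otimes\id)(J)=\Psi(t)$. So the first statement follows by applying $\zeta\otimes\id$ to Proposition~\ref{twist}. If $\rho_t(u)=0$, it gives $\tmu(u)=0$, whence $u=0$. The remaining claims follow from the first statement and Theorem~\ref{embedding}.
\end{proof}

The images of the generators under $\mu_t$ are computed as in the proof of Theorem~\ref{embedding}. This completes the proof of Theorem~\ref{intro-cayley}.

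\part{Applications}

\section{Simple integrable modules}
Let $E(\lambda)$ be the simple $\Ul$-module whose highest weight is the $\lv$-dominant weight $\lambda\in P$. It occurs in the simple $\Uq$-module with extremal weight $\lambda$.

\begin{thm}[Simple modules]\label{modules}
Let $M$ be a finite dimensional $\Uq$-module and let $E$ be a finite dimensional $\Ul$-module. The following hold:
\begin{enumerate}
\item As $\Uc$-modules, $M\cong\mu^*M$ and $\mu^*E\otimes M\cong\mu^*(E\otimes M)$.
\item The functor $\mu^*$ is an equivalence from finite dimensional $\Ul$-modules to integrable $\Uc$-modules.
\item The modules $\mu^*E(\lambda)$ are simple and pairwise non-isomorphic. Every simple integrable module is isomorphic to one of them.
\item For fixed $\lambda$, the module $\mu_t^*E(\lambda)$ is simple for all but finitely many $t$.
\end{enumerate}
\end{thm}
\begin{proof}
By (P1), the filtration of $M$ in Corollary~\ref{filtration} splits, so $M\cong\mu^*M$. Each $E(\lambda)$ is a summand of some $\Uq$-module $M'$. Hence $\mu^*E(\lambda)$ is a summand of $M'$, and $\mu^*E(\lambda)\otimes M$ is a summand of $M'\otimes M$. The latter is semisimple by (P1), so the other filtration splits as well. This proves the first statement.

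Let $\overline M$ be the specialisation of $M$ at $q=1$. The elements in (P2) preserve the standard lattice in $M$. Their commutant is the solution space of a linear system, whose dimension cannot drop under specialisation. Since $\kk$ is conjugate to $\lv$, we get
\[
\dim\End_{\Uc}(M)\leq\dim\End_\kk(\overline M)=\dim\End_\lv(\overline M)=\dim\End_{\Ul}(M).
\]
On the other hand, $\End_{\Ul}(M)\subset\End_{\Uc}(\mu^*M)\cong\End_{\Uc}(M)$. So this inclusion is an equality. Choosing $M$ to contain both $E(\lambda)$ and $E(\lambda')$ gives
\[
\Hom_{\Uc}(\mu^*E(\lambda),\mu^*E(\lambda'))=\Hom_{\Ul}(E(\lambda),E(\lambda')).
\]
The modules $\mu^*E(\lambda)$ are semisimple, so they are simple and pairwise non-isomorphic. Together with the first statement, this proves the second and the third.

Finally, $\sigma_t$ multiplies each $K_\beta$ by a nonzero scalar. It acts on the images of the other generators by Laurent polynomials in $t$. By Burnside's theorem, these operators generate $\End(E(\lambda))$ at $t=1$. Hence they do so for all but finitely many $t$.
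\end{proof}

Consider now the $\Q(q)$-forms of $\Uq$, $\Ul$ and $\Uc$ in which the Cartan part is given by the root lattice. The choice of lattice does not affect submodules of finite dimensional $\Uq$-modules, since it does not change the weight spaces. By \cite[Theorem D]{KM26}, our notion of integrability agrees with the one used there.

\begin{cor}\label{absolute}
Over $\Q(q)$, every simple integrable $\Uc$-module is absolutely simple.
\end{cor}
\begin{proof}
Each $\varphi_m$ is the unique solution of a linear system over $\Q(q)$. Hence $\Psi$ and $\mu$ are defined over $\Q(q)$, and so is the filtration of $M$ in Corollary~\ref{filtration}. Its layers are direct sums of pull-backs of the $\Q(q)$-forms of the modules $E(\lambda)$. By Theorem~\ref{modules}, these pull-backs are absolutely simple. Now apply the Jordan--H\"older theorem.
\end{proof}

\section{Skew fields of fractions}
Let $D$ be the skew field of fractions of the Noetherian domain $\Ul$. In this section we need one more known result. The centre $Z(\Uc)$ is a polynomial ring in $\rank\kk=\rank\g$ variables, see \cite{KL08} and \cite[\S4]{Kol20}.

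We also use the following standard fact. Let $g$ be a nonzero element of $\Uq^0$, viewed as a function on $P$. Then the modules $E(\lambda)$ with $g(\lambda)\neq0$ are jointly faithful. Indeed, the matrix coefficients of an element of $\Ul$ on a Verma module are Laurent polynomial functions of $\lambda$. Moreover, for a Zariski dense set of $\lambda$, the module $E(\lambda)$ agrees with the Verma module up to any prescribed depth.

\subsection{A central element}
Let $z\in Z(\Uc)$. By Theorem~\ref{modules} and Schur's lemma, $\mu(z)$ acts on each $E(\lambda)$ by a scalar. So $\mu(z)$ is central in $\Ul$. The scalar is $h_z(\lambda)$, where $h_z\in\Uq^0$ is the Harish-Chandra projection of $\mu(z)$. Since $\mu$ is injective, $z\mapsto h_z$ is an injective algebra homomorphism.

\begin{lem}\label{central}
There is $z\in Z(\Uc)$ such that, for each weight $\nu\neq\omega$ of $V$, the functions $h_z(\lambda+\nu)$ and $h_z(\lambda+\omega)$ of $\lambda$ are different.
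\end{lem}
\begin{proof}
Fix $\nu$. If the two functions agree, then $h_z$ lies in the span of the $K_\beta$ with $(\beta,\nu-\omega)=0$. This algebra has transcendence degree $\rank\g-1$. So the elements $z$ for which they agree form a proper subspace of $Z(\Uc)$. Finitely many proper subspaces do not cover $Z(\Uc)$.
\end{proof}

Fix such a $z$ and put $h=(\id\otimes\zeta_1)\Delta(\mu(z))$. This is a central element of $\Ul$, which acts on $E(\lambda)$ by $h_z(\lambda+\omega)$. Let $D'\subset D$ be the skew subfield generated by $\mu(\Uc)$ and $h$.

\begin{prop}\label{half}
We have $\partial(\Psi_1)K_o\in D'$.
\end{prop}
\begin{proof}
Consider the following elements of $\Ul\otimes\End(V)$, viewed as matrices over $D$:
\[
T=(\mu\otimes\id)\Delta(z),\qquad T'=(\pi\otimes\id)\Delta(\tmu(z)).
\]
The entries of $T$ lie in $\mu(\Uc)$. By Proposition~\ref{twist}, $T'J=JT$. The matrix $T'$ is block triangular for the decomposition $V=\bigoplus_jV_j$. Its diagonal blocks are given by $\Delta(\mu(z))$. The top block belongs to the line $\K v$, and $v^*T'=hv^*$.

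We claim that all other diagonal blocks of $T'-h$ are invertible over $D$. On $E(\lambda)\otimes V_j$, the eigenvalues of such a block are of the form $h_z(\lambda+\nu)-h_z(\lambda+\omega)$ with $\nu\neq\omega$. By Lemma~\ref{central}, there is a nonzero $g\in\Uq^0$ such that they are all nonzero whenever $g(\lambda)\neq0$. If a row vector over $\Ul$ is killed by the block, its entries therefore annihilate all these $E(\lambda)$, and so they vanish. The claim follows by clearing denominators.

Hence the left kernel of $T-h$ over $D$ is one-dimensional, and it is spanned by the row vector $y=v^*J$. Since $T-h$ has entries in $D'$, this kernel contains a nonzero vector with entries in $D'$. As $y(v)=1$, all entries of $y$ lie in $D'$. The term of $J$ whose second factor has weight $\alpha_o$ is $\partial(\Psi_1)K_o\otimes E_o$. Therefore $y(F_ov)=\partial(\Psi_1)K_o$.
\end{proof}

\subsection{Recovering the Chevalley generators}
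\begin{lem}\label{recover}
Let $k\neq o$ be a white node. If $F_k$ and $\tilde E_{\tau(k)}$ lie in $D'$, then so do $E_kK_k^{-1}$ and $K_k^2$.
\end{lem}
\begin{proof}
Recall that $D'$ contains $U_X$ and $U_\Theta^0$. Put $K=K_{\tau(k)}$. If $xK^{-1}\in D'$ and $j\in X$, then
\[
\ad(F_j)(x)K^{-1}=\bigl(F_j\,xK^{-1}-q^{-(\alpha_{\tau(k)},\alpha_j)}\,xK^{-1}F_j\bigr)K_j\in D'.
\]
We start from $x=T_{w_X}(E_k)$ and use (F1). This gives $E_kK^{-1}\in D'$, and hence $E_kK_k^{-1}\in D'$. Finally,
\[
E_kK_k^{-1}F_k-q_k^2F_kE_kK_k^{-1}=q_k^2\,\frac{1-K_k^{-2}}{q_k-q_k^{-1}} .\qedhere
\]
\end{proof}

\begin{thm}[Skew fields]\label{birational}
The skew field $D'$ contains $F_j$ and $E_jK_j^{-1}$ for all $j\neq o$, and $K_i^2$ for all $i\in I$. Consequently, $D$ is spanned over $D'$ by the $K_\lambda$, where $\lambda$ runs through representatives of $P/2Q$.
\end{thm}
\begin{proof}
The claim is clear for black nodes. For a white node $k$, we have $K_k^2\in D'$ if and only if $K_{\tau(k)}^2\in D'$.

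We first treat $o$ and $\tau(o)$, using Proposition~\ref{half} and Theorem~\ref{embedding}. In tube type they give $K_o^{-1}\in D'$. In the other types they give $\tilde E_o\in D'$ and $F_{\tau(o)}\in D'$, so Lemma~\ref{recover} applies to $k=\tau(o)$. In both cases $K_o^2\in D'$.

Put $\bar\alpha_i=\alpha_i-\Theta\alpha_i=\bar\alpha_{\tau(i)}$. Suppose that $K_k^2\in D'$ for some white node $k$. Let $i\notin\{o,\tau(o)\}$ be a white node with $(\bar\alpha_k,\bar\alpha_i)\neq0$. The summands $F_i$ and $\varsigma_i\tilde E_i$ of $B_i\in D'$ have weights $-\alpha_i$ and $-\Theta\alpha_i$. Since $2(\alpha_k,\bar\alpha_i)=(\bar\alpha_k,\bar\alpha_i)\neq0$, conjugation by $K_k^2$ multiplies them by different scalars. So both lie in $D'$. The same holds for $\tau(i)$, and Lemma~\ref{recover} applies to $i$ and to $\tau(i)$. The $\bar\alpha_i$ are the simple roots of the restricted root system, which is irreducible. Hence this procedure reaches every white node.

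Let $D''\subset D'$ be the skew field generated by the elements in the statement. It is stable under conjugation by all $K_\lambda$. So $\sum_{\lambda\in P/2Q}D''K_\lambda$ is a subring of $D$ of finite dimension over $D''$, and hence a skew field. It contains $\Ul$, so it equals $D$.
\end{proof}

\section{Explicit formulas in quasi-split type AIII}
We use the labels and parameters of \cite{ES18} and \cite{Wan26}. In both cases $X=\emptyset$ and $\tau(i)=-i$.

For $\mathfrak{sl}_{2r+2}$, the nodes are $-r,\dots,r$ and $o=0$. For $\mathfrak{sl}_{2r+1}$, the nodes are $\pm\frac12,\dots,\pm(r-\frac12)$ and $o=\frac12$. The generators are $B_i=F_i+E_{-i}K_i^{-1}$, except for
\[
B_0=F_0+q^{-1}E_0K_0^{-1},\qquad B_{-1/2}=F_{-1/2}+qE_{1/2}K_{-1/2}^{-1}.
\]
Define root vectors in the two factors of $\Ul$ by
\[
e_1^\pm=E_{o\pm1},\qquad e_k^\pm=E_{o\pm k}\,e_{k-1}^\pm-q^{-1}e_{k-1}^\pm E_{o\pm k}.
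\]

\begin{thm}\label{AIII}
The following hold:
\begin{enumerate}
\item For $\mathfrak{sl}_{2r+2}$, the map $\mu$ fixes $B_i$ for $i\neq0$, and
\[
\mu(B_0)=\frac{K_0-K_0^{-1}}{q-q^{-1}}+(q-q^{-1})\sum_{k=1}^r(-q)^{k-2}e_k^+e_k^-K_0 .
\]
\item For $\mathfrak{sl}_{2r+1}$, the map $\mu$ fixes $B_i$ for $i\neq\pm\frac12$. Moreover, $\mu(B_{-1/2})=F_{-1/2}$ and
\[
\mu(B_{1/2})=E_{-1/2}\bigl(K_{1/2}+K_{1/2}^{-1}\bigr)-(q-q^{-1})\sum_{k=1}^{r-1}(-q)^{k-1}e_k^+e_{k+1}^-K_{1/2}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
The space $N_1$ has the basis
\[
u_{kl}=\ad(E_{o+k}\cdots E_{o+1})\ad(E_{o-l}\cdots E_{o-1})E_o\qquad(k,l\geq0).
\]
The adjoint action of a Chevalley generator of $\Ul$ changes one of the two indices by one, with coefficient $1$, or gives zero.

By Remark~\ref{linear}, $\Psi_1$ commutes with $U_\Theta^0$. It is therefore a combination $\sum_kb_kx_k$ of the basis vectors of $\tau$-invariant weight. These are $x_k=u_{kk}$ in the first case and $x_k=u_{k,k+1}$ in the second. For $j=o+k$ with $k\geq1$, and $x$ of $\tau$-invariant weight $\gamma$, we have
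\[
[B_j,x]=\bigl(\ad(F_j)x+q^{-(\alpha_j,\gamma)}\ad(E_{-j})x\bigr)K_j^{-1}.
\]
The only nonzero terms of $[B_j,\Psi_1]$ come from $\ad(F_j)x_k=\ad(E_{-j})x_{k-1}$. So $[B_j,\Psi_1]=0$ gives $b_k=-qb_{k-1}$. In the first case $b_0=1$, by the proof of Theorem~\ref{embedding}. In the second case Remark~\ref{linear} gives $\ad(F_{-1/2})\Psi_1=qE_{1/2}$, so $b_0=q$.

For $x'$ of weight $\gamma$ we have $\partial(xx')=x\,\partial(x')+q^{(\alpha_o,\gamma)}\partial(x)x'$. By induction on $k$ and $l$, this gives
\[
\partial(u_{00})=1,\qquad\partial(u_{0l})=(1-q^{-2})e_l^-,\qquad\partial(u_{kl})=(1-q^{-2})^2e_k^+e_l^-\qquad(k,l\geq1).
\]
Substituting into Theorem~\ref{embedding} yields the two formulas.
\end{proof}

\begin{remark}
The algebra $\Uc(\gl_n^\theta)$ of \cite{Wan26} has additional grouplike generators $\hat D_p$. They commute with $\Psi$, since all weights of $\Psi$ are $\tau$-invariant. The proofs above then give an embedding
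\[
\Uc(\gl_n^\theta)\hookrightarrow\Uq(\gl_{\lfloor n/2\rfloor})\otimes\Uq(\gl_{\lceil n/2\rceil})
\]
which fixes the $\hat D_p$. The simple summands of all tensor powers of the vector representation are the pull-backs of the outer tensor products of simple polynomial modules. Gelfand--Tsetlin bases of the two factors, together with Theorem~\ref{AIII}, give explicit matrices for each of them. The summands of the exterior powers found in \cite{Wan26} are the case of two one-column partitions.
\end{remark}

\begin{thebibliography}{DCNTY23}
\bibitem[Ara62]{Ara62} S.~Araki, \emph{On root systems and an infinitesimal classification of irreducible symmetric spaces}, J. Math. Osaka City Univ. \textbf{13} (1962).
\bibitem[BW18]{BW18} H.~Bao and W.~Wang, \emph{Canonical bases arising from quantum symmetric pairs}, Invent. Math. \textbf{213} (2018).
\bibitem[DCNTY23]{DCNTY} K.~De Commer, S.~Neshveyev, L.~Tuset and M.~Yamashita, \emph{Comparison of quantizations of symmetric spaces: cyclotomic Knizhnik--Zamolodchikov equations and Letzter--Kolb coideals}, Forum Math. Pi \textbf{11} (2023).
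\bibitem[ES18]{ES18} M.~Ehrig and C.~Stroppel, \emph{Nazarov--Wenzl algebras, coideal subalgebras and categorified skew Howe duality}, Adv. Math. \textbf{331} (2018).
\bibitem[HKP99]{HKP99} M.~Havl\'i\v cek, A.~U. Klimyk and S.~Po\v sta, \emph{Representations of the cyclically symmetric $q$-deformed algebra $so_q(3)$}, J. Math. Phys. \textbf{40} (1999).
\bibitem[HKP01]{HKP01} M.~Havl\'i\v cek, A.~U. Klimyk and S.~Po\v sta, \emph{Representations of the $q$-deformed algebra $U'_q(so_4)$}, J. Math. Phys. \textbf{42} (2001).
\bibitem[HW26]{HW26} M.~Hoshino and H.~Watanabe, \emph{Representation theory of quantum symmetric pairs of type AIII}, arXiv:2612.25970.
\bibitem[Jan96]{Jan96} J.~C. Jantzen, \emph{Lectures on quantum groups}, Amer. Math. Soc., 1996.
\bibitem[Kol14]{Kol14} S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. \textbf{267} (2014).
\bibitem[Kol20]{Kol20} S.~Kolb, \emph{Braided module categories via quantum symmetric pairs}, Proc. Lond. Math. Soc. \textbf{121} (2020).
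\bibitem[KL08]{KL08} S.~Kolb and G.~Letzter, \emph{The center of quantum symmetric pair coideal subalgebras}, Represent. Theory \textbf{12} (2008).
\bibitem[KM26]{KM26} S.~Kolb and S.~Meereboer, \emph{Integrability, branching and specialization for quantum symmetric pairs}, arXiv:2612.50754.
\bibitem[KW65]{KW65} A.~Kor\'anyi and J.~A. Wolf, \emph{Realization of Hermitian symmetric spaces as generalized half-planes}, Ann. of Math. \textbf{81} (1965).
\bibitem[Let99]{Let99} G.~Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra \textbf{220} (1999).
\bibitem[Lus93]{Lus93} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[Lyn79]{Lyn79} T.~E. Lynch, \emph{Generalized Whittaker vectors and representation theory}, Ph.D. thesis, MIT, 1979.
\bibitem[Mee24]{Mee24} S.~Meereboer, \emph{Symmetries for spherical functions of type $\chi$ for quantum symmetric pairs}, arXiv:2405.15401.
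\bibitem[Mee25]{Mee25} S.~Meereboer, \emph{Based morphisms for characters of quantum symmetric pairs}, arXiv:2510.17655.
\bibitem[Rad85]{Rad85} D.~E. Radford, \emph{The structure of Hopf algebras with a projection}, J. Algebra \textbf{92} (1985).
\bibitem[Ros00]{Ros00} H.~Rosengren, \emph{A new quantum algebraic interpretation of the Askey--Wilson polynomials}, Contemp. Math. \textbf{254} (2000).
\bibitem[SW26]{SW26} C.~Stroppel and L.~Wang, \emph{Weight modules for quantum symmetric pair subalgebras}, arXiv:2601.18709.
\bibitem[Wan26]{Wan26} L.~Wang, \emph{Webs and finite dimensional representation theory for quantum symmetric pairs}, arXiv:2610.08057.
\bibitem[Wat21]{Wat21} H.~Watanabe, \emph{Classical weight modules over $\imath$quantum groups}, J. Algebra \textbf{578} (2021).
\end{thebibliography}

\end{document}
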